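\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\begin{document}

\title{Symmetry Restoration in the Inflationary Universe:\\ a Sharp Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fate of a broken continuous symmetry in an accelerating Robertson--Walker universe is studied without perturbation theory. Let $\sigma_n$ be the spread of the charge in one horizon volume after $n$ steps of expansion. We first prove, from causality and the existence of local charges, that the symmetry is restored for almost every comoving observer whenever $\sum\sigma_n^{-2}=\infty$. This establishes the dynamical finite size effect for arbitrary interactions and in every dimension. We then deduce that no homogeneous scale-invariant state in de Sitter space breaks the symmetry. Finally we treat `slow-roll' inflation and show that the criterion is optimal. In $d$ space dimensions, order can survive among states with area-law charge fluctuations if and only if $\int H^d\,dt<\infty$. Among interacting models on a growing lattice it can survive if and only if $\int H^{2d+1}dt<\infty$. In power-law inflation the largest order that can survive on the lattice is exponentially small in the inverse slow-roll parameter.
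\end{abstract}

\section{Symmetry Behavior of Dynamic Order-Parameter Fields}

In this paper I take up a question which precedes any effective-potential description of an inflationary phase transition: for which expansion laws can a continuous global symmetry stay broken at all?\footnote{By restoration of a symmetry I mean that no measurement inside an observer's horizon distinguishes the state from its rotated copies. A single run may still show a definite local phase, but that phase is uniformly distributed.}

The first stage of work on this question dealt with static spacetimes, where Hu and O'Connor \cite{HuOC} explained the symmetry behavior as a finite size effect. Hu \cite{Hu} then argued that exponential expansion acts as a scale transformation and gives the system a finite size dynamically. He proposed to treat slow roll, and in particular high-power-law inflation, as a quasi-static perturbation of this case. His argument is qualitative and does not say how much departure from de Sitter space the effect tolerates.

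A second line of work consists of calculations in particular models. A free massless field in four dimensions acquires the variance $\int H^3dt/4\pi^2$ \cite{Var}, and this restores the symmetry of a free Goldstone boson in de Sitter space \cite{Free}; see \cite{LV} for a recent complete treatment. For interacting fields, restoration is found in the stochastic approach \cite{Stoch} and in truncations of the renormalization group \cite{RG}, while some self-consistent approximations give a broken phase \cite{Boy}. Stochastic spectator fields in slow-roll backgrounds are studied in \cite{Spec}. All of these results assume a free field or use an approximation. I know of no earlier theorem for interacting fields on a general inflationary background.

Here I prove such a theorem and show that its criterion cannot be improved. The use of charge fluctuations to exclude order goes back to the Mermin--Wagner and Coleman theorems \cite{MWC} and to Pitaevskii and Stringari \cite{PS}. Those arguments concern equilibrium states in low dimensions. The picture of inflation as a tree is from \cite{Tree}. The impossibility of copying a continuous asymmetry in finite systems \cite{Broad} is close in spirit, as is Shepp's theorem on distinguishing a random sequence from its translate \cite{Shepp}. The new step is to arrange the charges of nested horizon volumes into a commuting martingale. Any location estimator built from this martingale is again a charge.

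We work on the fixed background $ds^2=-dt^2+a^2d\x^2$, with $\x\in\mathbb R^d$, $d\ge1$ and $t\ge t_0$. Put $H=\dot a/a>0$ and $N=\ln(a/a_0)$. The nonadiabaticity parameter of \cite{Hu} is assumed continuous, with
\begin{equation}
0\le\zeta\equiv-\dot H/H^2\le\zeta_*<1 .
\end{equation}
Since $d\ln(aH)/dN=1-\zeta$, the comoving event horizon obeys
\begin{equation}\label{hor}
r(t)=\int_t^\infty\frac{dt'}{a},\qquad 1\le aHr\le\frac1{1-\zeta_*}.
\end{equation}
The conformal time is $-r$. Slice $n$ is the slice on which $r=r_n\equiv5^{-n}r_0$, and a subscript $n$ denotes values there. By (\ref{hor}), consecutive slices are between $\ln5$ and $\ln5/(1-\zeta_*)$ e-folds apart, so $H$ changes by a bounded factor between them. Hence for fixed $\kappa\ge0$
\begin{equation}\label{sumint}
\sum_{j=1}^nH_j^\kappa\asymp\int_0^{N_n}H^\kappa\,dN=\int_{t_0}^{t_n}H^{\kappa+1}dt .
\end{equation}
The symbol $\asymp$ means equality up to bounded factors. Unless stated otherwise, these factors and the positive constants $c,C$ depend only on $d$ and $\zeta_*$.

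\section{Horizon Charges and the Dynamical Finite Size Effect}

Let $\F_n(\x,R)$ be the von Neumann algebra of the fields on slice $n$ in the open comoving ball of center $\x$ and radius $R$. We use the Heisenberg picture and write the state as $\omega=\langle\Omega,\cdot\,\Omega\rangle$, purifying it if necessary. The symmetry is a group of automorphisms $\alpha_\theta$, with $\alpha_{2\pi}=\mathrm{id}$, which preserves each of these algebras. Three properties are assumed.

\begin{enumerate}
\item[(A1)] \emph{Causality.} If $m\le n$ and $|\x-\y|+R'+r_m-r_n\le R$, then $\F_n(\y,R')\subset\F_m(\x,R)$.
\item[(A2)] \emph{Locality.} The algebras of disjoint balls on one slice commute.
\item[(A3)] \emph{Local charges.} There are self-adjoint operators $Q_n(\x)$ such that the unitaries $e^{isQ_n(\x)}$ lie in $\F_n(\x,3r_n)$, are invariant under $\alpha$, and satisfy
\[
e^{i\theta Q_n(\x)}Xe^{-i\theta Q_n(\x)}=\alpha_\theta(X),\qquad X\in\F_n(\x,2r_n).
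\]
\end{enumerate}

Property (A3) is Noether's theorem in local form \cite{BDL}, and one should think of $Q_n(\x)$ as the smeared charge of a horizon volume. Any constant may be added to it, so only its spread matters. With fermions, graded locality suffices provided the charges are even. The state need not be homogeneous, Gaussian or in equilibrium.

The order seen by the observer at $\x$ is measured by
\begin{equation}
\A_n(\x)=\tfrac12\sup|\omega(\alpha_\theta(X))-\omega(X)| .
\end{equation}
The supremum runs over all $\theta$, all $R<2r_n$ and all $X\in\F_n(\x,R)$ with $\|X\|\le1$. If $X$ has charge $q\ne0$, meaning $\alpha_\theta(X)=e^{iq\theta}X$, the choice $\theta=\pi/q$ gives $|\omega(X)|\le\A_n(\x)\|X\|$. So $\A_n$ bounds all bounded order parameters at once. By (A1) it is lower semicontinuous in $\x$, hence measurable, and it is non-increasing in $n$. Call its limit $\A_\infty$.

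We write $P$ for probabilities in the state $\omega$, and $\langle\cdot\rangle$ for the spatial mean over any ball of radius at least $r_0$. The state is \emph{homogeneous} if spatial translations act on the algebras, commute with $\alpha$ and preserve $\omega$.

\begin{theorem}\label{main}
Assume (A1)--(A3).
\begin{enumerate}
\item[(a)] Let $M_j\ge1$, and suppose $P(|Q_j(\x)|>M_j)\le\delta$ for all $\x$ and $1\le j\le n$. Then
\[
\langle\A_n^2\rangle\le2^d\big(8e^{-S/288}+16\delta\big),\qquad S=\sum_{j=1}^nM_j^{-2}.
\]
\item[(b)] If $\omega(Q_j(\x)^2)\le\sigma_j^2$ for all $\x$ and $1\le j\le n$, then
\[
\langle\A_n^2\rangle\le2^d\cdot64/S,\qquad S=\sum_{j=1}^n\sigma_j^{-2}.
\]
\item[(c)] Let $\sigma_j\ge1$, and suppose the variables $Q_j(\x)/\sigma_j$ are tight, that is, $\sup_{j,\x}P(|Q_j(\x)|>\lambda\sigma_j)\to0$ as $\lambda\to\infty$. If $\sum_j\sigma_j^{-2}=\infty$, then $\A_\infty(\x)=0$ for almost every $\x$.
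\end{enumerate}
In a homogeneous state the conclusions hold at every $\x$, without the factor $2^d$.
\end{theorem}

Part (c) requires no moments of the charge. The physical reason for the theorem is that a horizon volume keeps splitting into volumes which lose causal contact. The difference of the charges of two such volumes rotates both, in opposite senses. An observer inherits one such generator from every generation, with a random sign. Their average is a generator which hardly fluctuates, so the state is almost invariant under it.

To make this precise, fix a point $\x_\emptyset$ and a unit vector $\mathbf e$. To each word $v=(\epsilon_1,\dots,\epsilon_j)$ of signs, $j\le n$, attach
\[
\x_v=\x_\emptyset+3\sum_{i\le j}\epsilon_ir_i\,\mathbf e,\qquad
\F_v^{\rm in}=\F_j(\x_v,2r_j),\qquad \F_v^{\rm out}=\F_j(\x_v,3r_j),
\]
and the charge $Q_v=Q_j(\x_v)$. The words form a binary tree. If $w$ is a child of $v$, then $\F_w^{\rm out}\subset\F_v^{\rm in}$ by (A1), because $6r_{j+1}+r_j-r_{j+1}=2r_j$. Two siblings are $6r_j$ apart, so their outer algebras commute.

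For a leaf $\epsilon=(\epsilon_1,\dots,\epsilon_n)$ and $1\le j\le n$ define
\begin{equation}
Y_j=\epsilon_jD_j,\qquad D_j=Q_{(\epsilon_1,\dots,\epsilon_{j-1},+)}-Q_{(\epsilon_1,\dots,\epsilon_{j-1},-)} .
\end{equation}

\begin{lemma}
The charges $Q_v$ commute with one another, and each $e^{i\theta Y_j}$ implements $\alpha_\theta$ on $\F^{\rm in}_\epsilon$.
\end{lemma}

\begin{proof}
If $w$ descends from $v$, then $e^{isQ_w}$ is an $\alpha$-invariant element of $\F_v^{\rm in}$. By (A3) it commutes with $e^{i\theta Q_v}$. If neither descends from the other, the two unitaries lie in the outer algebras of two siblings and again commute. Finally, $Y_j$ is the charge of an ancestor of $\epsilon$ (or of $\epsilon$ itself), which implements $\alpha$ on $\F_\epsilon^{\rm in}$, minus the charge of its sibling, which commutes with $\F_\epsilon^{\rm in}$.
\end{proof}

The state therefore gives all the $Q_v$ a joint classical distribution.

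\begin{lemma}\label{est}
Let $T:\mathbb R^n\to\mathbb R$ be a Borel function with
\[
T(y_1+s,\dots,y_n+s)=T(y_1,\dots,y_n)+s .
\]
Then $\A_n(\x_\epsilon)^2\le4p_\epsilon$, where $p_\epsilon=P(|T(Y)|\ge\frac12)$.
\end{lemma}

\begin{proof}
The unitaries $e^{is(Y_j-Y_1)}$ commute with $\F_\epsilon^{\rm in}$, and hence so does every bounded Borel function of the differences $Y_j-Y_1$. Since $T(Y)$ equals $Y_1$ plus a function of these differences, $e^{i\theta T}$ implements $\alpha_\theta$ on $\F_\epsilon^{\rm in}$. In particular $e^{2\pi iT}$ commutes with this algebra.

Put $\tilde T=\lfloor T+\frac12\rfloor$. The difference $T-\tilde T$ is a function of $e^{2\pi iT}$, so $e^{i\theta\tilde T}$ also implements $\alpha_\theta$. Since $\tilde T=0$ when $|T|<\frac12$, we have for $X\in\F_\epsilon^{\rm in}$
\begin{equation}\label{rot}
|\omega(\alpha_\theta(X))-\omega(X)|\le2\|X\|\,\|(e^{-i\theta\tilde T}-1)\Omega\|\le4\|X\|\sqrt{p_\epsilon}.
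\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Draw the values of all the $Q_v$ from their joint distribution, and independently draw the signs $\epsilon_j$ by fair coin tosses. Write $\mathbb P$ and $\mathbb E$ for this combined law. The mean of $p_\epsilon$ over the leaves is $\bar p=\mathbb P(|T(Y)|\ge\frac12)$. For fixed values of the charges, $D_j$ depends only on $\epsilon_1,\dots,\epsilon_{j-1}$. The $Y_j$ are thus symmetric martingale differences.

For (b) take $T=S^{-1}\sum_j\sigma_j^{-2}Y_j$. The cross terms in $\mathbb ET^2$ vanish and $\mathbb ED_j^2\le4\sigma_j^2$. Hence
\begin{equation}\label{lin}
\mathbb ET^2\le4/S,\qquad \bar p\le16/S .
\end{equation}

For (a) we use Huber's estimator \cite{Huber}. Let $\psi(u)=\max(-1,\min(1,u))$, $L_j=3M_j$ and
\[
G(s)=\sum_{j=1}^n\frac1{L_j}\,\psi\Big(\frac{Y_j-s}{L_j}\Big).
\]
This function is continuous and non-increasing, and it changes sign. Its smallest zero $T$ meets the conditions of Lemma \ref{est}. If $T\ge\frac12$, then $G(\frac12)\ge0$.

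Fix the values of the charges, and let $g_j$ be the $j$th term of $G(\frac12)$. Its mean over $\epsilon_j$ is
\[
m_j=-\frac1{2L_j}\Big[\psi\Big(\frac{D_j+\frac12}{L_j}\Big)-\psi\Big(\frac{D_j-\frac12}{L_j}\Big)\Big]\le0 .
\]
When $|D_j|\le2M_j$ both arguments lie in $[-1,1]$, and $m_j=-1/(2L_j^2)$. Put
\[
\Lambda=\sum_jL_j^{-2}=S/9,\qquad W=\sum_jL_j^{-2}\,\mathbf 1\{|D_j|>2M_j\}.
\]
On the event $W\le\Lambda/2$ we have $\sum m_j\le-\Lambda/4$. There $G(\frac12)\ge0$ forces $\sum(g_j-m_j)\ge\Lambda/4$.

Azuma's inequality \cite{Azuma} says that a sum of martingale differences bounded by $c_j$ reaches $x>0$ with probability at most $\exp(-x^2/2\sum c_j^2)$. Here $|g_j-m_j|\le1/L_j$, so the probability is at most $e^{-\Lambda/32}$. The event $T\le-\frac12$ is treated in the same way, using $G(-\frac12)\le0$. Finally $\mathbb EW\le2\delta\Lambda$, so $\mathbb P(W>\Lambda/2)\le4\delta$. Altogether
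\begin{equation}\label{hub}
\bar p\le2e^{-S/288}+4\delta .
\end{equation}

By Lemma \ref{est}, the mean of $\A_n(\x_\epsilon)^2$ over the leaves is at most four times the bound on $\bar p$ in (\ref{lin}) or (\ref{hub}). This holds for every root $\x_\emptyset$. In a homogeneous state $\A_n$ is constant in space and we are done. In general $|\x_\epsilon-\x_\emptyset|\le\frac34r_0$. Integrate over $\x_\emptyset$ in a ball of radius $R+\frac34r_0$. For each $\epsilon$ the points $\x_\epsilon$ then cover the concentric ball of radius $R$. For $R\ge r_0$ the ratio of volumes is less than $2^d$, which proves (a) and (b).

For (c), given $\delta>0$, apply (a) with $M_j=\lambda\sigma_j$ and $\lambda$ large. Letting $n\to\infty$ gives $\langle\A_\infty^2\rangle\le2^d\cdot16\delta$ on every ball of radius $r_0$, and $\delta$ is arbitrary.
\end{proof}

The theorem extends to any compact connected Lie group whose circle subgroups meet its hypotheses. Every group element is a product of boundedly many elements of finitely many such circles, and $\|\omega\circ\alpha_g-\omega\|$ is subadditive under products.

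Averaging a broken state over $\theta$ would hide its order from $\A_n$ while leaving long-range correlations. These are excluded too.

\begin{corollary}\label{lro}
Let $\omega$ be homogeneous, $m<n$ and $|\x-\y|\ge5r_m$. Let $X\in\F_n(\x,2r_n)$ have nonzero charge, let $X'\in\F_n(\y,2r_n)$, and let both have norm at most one. Then $|\omega(XX')|^2$ obeys the bounds of Theorem \ref{main}(a) and (b), with $S$ summed over $m<j\le n$.
\end{corollary}

\begin{proof}
Root the tree on slice $m$, choose a leaf with $p_\epsilon\le\bar p$, and translate it to $\x$. Then $e^{i\theta\tilde T}$ lies in $\F_m(\x,3r_m)$, which commutes with $X'\in\F_m(\y,2r_m)$. So $e^{i\theta\tilde T}$ multiplies $XX'$ by $e^{iq\theta}$ under conjugation. The estimate (\ref{rot}) at $\theta=\pi/q$ gives $|\omega(XX')|\le2\sqrt{p_\epsilon}$.
\end{proof}

\section{Inflation as Scaling: No Order at the Fixed Point}

In de Sitter space the dilation $(r,\x)\mapsto(r/5,\x/5)$ is an isometry which takes each slice to the next. This is the scale transformation of \cite{Hu}. At a fixed point of this transformation no hypothesis on the size of the charges is needed.

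\begin{corollary}\label{fixed}
Assume (A1)--(A3) on the whole spatially flat de Sitter patch, so that $n\in\mathbb Z$. Suppose that translations and the dilation act on the algebras, commute with $\alpha$ and preserve $\omega$. Then $\omega\circ\alpha_\theta=\omega$ for all $\theta$.
\end{corollary}

\begin{proof}
Choose the $Q_n(\x)$ to be the images of $Q_0(0)$ under these symmetries. They all have the same distribution, so they are tight. Theorem \ref{main}(c) with $\sigma_j=1$ gives $\A_n\to0$. But $\A_n$ is independent of $n$ and $\x$, so it vanishes. By (A1), every local algebra is contained in some $\F_n(0,R)$ with $R<2r_n$, once $n$ is sufficiently negative.
\end{proof}

Thus there is no homogeneous scale-invariant broken phase, at any coupling and in any dimension. No continuation to the Euclidean sphere was used. Away from the fixed point, Theorem \ref{main}(c) shows that a homogeneous state in de Sitter space can stay ordered only if its horizon charge is unbounded in probability.

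\section{`Slow-Roll' as a Critical Phenomenon: the Area Law}

For a Goldstone boson with decay constant $F$ in flat space, the smeared charge of a region of size $R$ has variance of order $F^2R^{d-1}$. We therefore say that a state obeys the \emph{area law} if $Q_n(\x)/\sigma_n$ is tight for
\[
\sigma_n^2=F^2H_n^{1-d},
\]
with some constant $F^2\ge H_0^{d-1}$. By (\ref{sumint}),
\begin{equation}
\sum_{j=1}^n\sigma_j^{-2}\asymp I_n\equiv\frac1{F^2}\int_{t_0}^{t_n}H^d\,dt .
\end{equation}

\begin{theorem}\label{area}
\begin{enumerate}
\item[(a)] If $\int^\infty H^ddt=\infty$, then $\A_\infty=0$ almost everywhere in every theory and state which satisfy (A1)--(A3) and the area law.
\item[(b)] On every background the free compact scalar has a homogeneous state which obeys the area law, and for which
\[
C^{-1}e^{-CI_n}\le\A_n\le Ce^{-cI_n}.
\]
\end{enumerate}
Hence order can survive in the area-law class if and only if $\int^\infty H^ddt<\infty$.
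\end{theorem}

The free-field rate in (b) is the one expected from \cite{Var,Free}. It is derived here to show that (a) is optimal on every background.

\begin{proof}
Part (a) is Theorem \ref{main}(c).

For (b), take the action $\frac12\int z^2(\vartheta'^2-|\nabla\vartheta|^2)$ in conformal time, with $z^2=F^2a^{d-1}$ and momentum $\pi=z^2\vartheta'$. The local algebras are generated by $\exp i[\vartheta(f)+\pi(g)]$, where $f,g$ are real test functions supported in the ball and $\int f\in\mathbb Z$. The symmetry is $\vartheta\mapsto\vartheta+\theta$. Finite propagation speed gives (A1), and the canonical commutation relations give (A2). By (\ref{hor}) and $(aH)'=(1-\zeta)(aH)^2$ there is a constant $\mu$ with
\[
0\le z'/z\le\mu/r,\qquad|z''/z|\le C/r^2 .
\]
Choose a smooth function $h$ which equals 1 for $|\x|\le2$ and is supported in $|\x|<3$. Adjust it in the shell so that its moments vanish up to order $\lceil\mu\rceil$. Then $|\hat h(q)|\le C|q|^\mu$ for $|q|\le1$, and $Q_n(\x)=\pi\big(h((\cdot-\x)/r_n)\big)$ satisfies (A3).

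Take the centered Gaussian state whose modes solve $(z^2u')'+z^2k^2u=0$, with
\[
u=(2z^2\omega_k)^{-1/2},\qquad u'=-i\omega_ku,\qquad\omega_k^2=k^2+r_0^{-2}
\]
at $r=r_0$. We bound these modes inside and outside the horizon.

For $kr\ge1$ put $\chi=zu$ and $E=|\chi'|^2+k^2|\chi|^2$. Since $\chi''+k^2\chi=(z''/z)\chi$, we have $|E'|\le CE/(kr^2)$. Initially $E\le Ck$, and integration shows that this persists while $kr\ge1$. Thus
\begin{equation}\label{sub}
|u|^2\le\frac C{z^2k},\qquad|u'|^2\le\frac{Ck}{z^2}\qquad(kr\ge1).
\end{equation}

For $kr\le1$ let $\rho=\min(r_0,1/k)$. The quantity $|u'|^2+k^2|u|^2$ has derivative $-4(z'/z)|u'|^2\le0$. At $r=\rho$ it is at most $C/(\rho z(\rho)^2)$, and there $|u|^2\le C\rho/z(\rho)^2$. The remaining conformal time is at most $\rho$, so
\begin{equation}\label{super}
|u|^2\le\frac{C\rho}{z(\rho)^2},\qquad|u'|^2\le\frac C{\rho\,z(\rho)^2}\qquad(kr\le1).
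\end{equation}

Write $\sigma(r)^2=z^2r^{d-1}$, which is $\asymp F^2H^{1-d}$ by (\ref{hor}). For $kr\le1$ we have $z(r)/z(\rho)\le(kr)^{-\mu}$, and so $z^4|u'|^2\le C(z^2/r)(kr)^{-2\mu}$. The vanishing moments of $h$ cancel the last factor. Together with (\ref{sub}) this gives, at $r=r_n$,
\[
\omega(Q_n^2)=\int\frac{d^dk}{(2\pi)^d}\,r^{2d}|\hat h(kr)|^2z^4|u'|^2\le C\sigma(r)^2 ,
\]
which implies the area law.

Next fix a smooth $f$ supported in the unit ball with $\int f=1$, and put $f_r=r^{-d}f(\cdot/r)$. Split the momentum integral at $1/r_0$ and $1/r$. Equations (\ref{sub}) and (\ref{super}) give, at $r=r_n$,
\[
\omega(\vartheta(f_r)^2)\le C\Big[\frac1{\sigma(r_0)^2}+\int_r^{r_0}\frac{d\rho}{\rho\,\sigma(\rho)^2}+\frac1{\sigma(r)^2}\Big]\le C(1+I_n).
\]
The unitary $e^{i\vartheta(f_r)}$ has charge one and expectation $\exp[-\frac12\omega(\vartheta(f_r)^2)]$. This proves the lower bound.

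For the upper bound use the linear estimator in (\ref{lin}), for which $S\ge cI_n$. On each leaf $T$ is a centered Gaussian variable, and on some leaf its variance is at most $4/S$. There $p_\epsilon\le2e^{-S/32}$. Lemma \ref{est} and homogeneity finish the proof.
\end{proof}

Now take the example of \cite{Hu}, power-law inflation $a\propto t^\gamma$ driven by an exponential potential. Here $\zeta=1/\gamma$, and for $d\ge2$
\begin{equation}
I_n=\frac{H_0^{d-1}}{F^2}\,\frac{1-e^{-(d-1)\zeta N_n}}{(d-1)\zeta}.
\end{equation}
For $N\ll1/\zeta$ this agrees with the de Sitter value, as the quasi-static picture suggests. For $N\gg1/\zeta$ it saturates, and the finite size effect stops. By Theorem \ref{main}(b), every theory with $\omega(Q_n^2)\le C\sigma_n^2$ has $\langle\A_\infty^2\rangle\le C\zeta F^2/H_0^{d-1}$. For the Goldstone boson,
\[
-\ln\A_\infty\asymp\frac{H_0^{d-1}}{F^2\zeta}\qquad(\zeta\to0).
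\]
Its residual order is positive for every $\zeta>0$ and smaller than every power of $\zeta$. No expansion in powers of $\zeta$ about the de Sitter value $\A_\infty=0$ can detect it.

The effect is nevertheless not confined to exponential expansion. For $a=\exp(\beta t^\nu)$ with $0<\nu<1$, the integral $\int H^ddt$ diverges exactly when $\nu\ge1-1/d$. In four spacetime dimensions the boundary is $\nu=2/3$, where $\zeta\simeq1/(2N)$. All of these backgrounds have $\zeta\to0$, so asymptotic adiabaticity alone does not decide the question.

\section{Interacting Fields on a Growing Lattice}

With a physical cutoff, the bound on the charges can be proved for every interaction and every initial state. We use growing lattices of the kind introduced in \cite{Lattice}.

Each site $s$ has a comoving position, a finite-dimensional Hilbert space and an integer charge with $|q_s|\le q_*$. The sites active on slice 0 are in an arbitrary state. Every other site rests in a pure state of zero charge until it is activated. Between slices $n$ and $n+1$ the active sites evolve by arbitrary charge-conserving gates, which together enlarge supports by at most $r_n-r_{n+1}$. Let $K_n\ge1$ bound the number of active sites on slice $n$ in a ball of radius $2r_n$. For a fixed physical spacing $\ell\le1/H_0$ one has $K_n\asymp(\ell H_n)^{-d}$.

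\begin{theorem}\label{lat}
\begin{enumerate}
\item[(a)] In every such model and every initial state,
\[
\langle\A_n^2\rangle\le2^{d+3}\exp\Big(-\frac1{288\,q_*^2}\sum_{j=1}^nK_j^{-2}\Big).
\]
\item[(b)] For every non-decreasing sequence of integers $k_n\ge20$ there is such a model, with $q_*=1$ and $K_n\le Ck_n$, in which for all $\x$
\[
\A_n(\x)\ge\tfrac12\exp\Big(-C\sum_{j=1}^nk_j^{-2}\Big).
\]
\end{enumerate}
Hence with $K_n\asymp(\ell H_n)^{-d}$, order can survive if and only if $\int^\infty H^{2d+1}dt<\infty$.
\end{theorem}

\begin{proof}
(a) Let $\F_n(\x,R)$ be generated by the Heisenberg operators on slice $n$ at all sites in the ball, active or not. Then (A1) and (A2) hold. Let $Q_n(\x)$ be the sum of the $q_s$ within distance $2r_n$ of $\x$. The inactive charges annihilate $\Omega$. All but finitely many of them also annihilate $X\Omega$ when $X$ has finite support. So the exponentials of the partial sums converge strongly, and (A3) holds. Only the active sites contribute to the distribution of $Q_n(\x)$, and therefore $|Q_n(\x)|\le q_*K_n$ with probability one. Apply Theorem \ref{main}(a) with $\delta=0$.

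(b) Tile slice $n$ by half-open cubes of diameter $r_n/2$, each of which splits into $b=5^d$ cubes on the next slice. Activate sites with charges $0,\pm1$ so that each cube on slice $n$ holds $k_n$ of them. This is possible because $k_n$ is non-decreasing. In each cube choose unit vectors $|m\rangle$ of total charge $m$, for $|m|\le k_n/2$.

Put $J=\lfloor k_{n+1}/8\rfloor$. Let $\varphi(\xi)$ be proportional to $\cos[\pi\xi/(2J+2)]$ for integers $|\xi|\le J$, zero otherwise, and normalized in $\ell^2$. This is the optimal clock state of \cite{Clock}. It satisfies
\[
\sum_\xi\varphi(\xi)\varphi(\xi\pm1)=\cos\frac\pi{2J+2}\equiv w .
\]
In each cube apply a gate which takes $|m\rangle$, together with the new sites, to the following state of the $b$ subcubes:
\[
\Psi_m=\sum_{\xi_1,\dots,\xi_{b-1}}\ \prod_{i=1}^{b-1}\varphi(\xi_i)\ \bigotimes_{i=1}^b\Big|\Big\lfloor\frac{m+i-1}b\Big\rfloor+\xi_i-\xi_{i-1}\Big\rangle ,\qquad\xi_0=\xi_b=0 .
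\]
Each label has modulus at most $k_{n+1}/10+1+k_{n+1}/4\le k_{n+1}/2-1$, so the vectors exist. The labels add up to $m$ and determine $\xi$, so $\Psi_m$ is a unit vector of charge $m$. We have prescribed the image of one vector in each charge sector, so the map extends to a charge-conserving unitary. Its range $r_n/2$ is less than $r_n-r_{n+1}$.

Let $U_i=\sum_m|m+1\rangle\langle m|$ act on subcube $i$. Replacing $m$ by $m+1$ raises exactly one of the floors by one, say the one with index $i'$. Moving a unit of charge from $i'$ to $i$ shifts each $\xi_l$ by $0$ or $\pm1$. Therefore
\[
\langle\Psi_{m+1},U_i\Psi_m\rangle\ge w^{b-1}\ge\exp(-C/k_{n+1}^2).
\]
All amplitudes in $\Psi_m$ are non-negative. So an operator $\sum_mc_m|m+1\rangle\langle m|$ on a subcube, with all $c_m\ge c_0>0$, pulls back to an operator of the same form on the parent cube, with all coefficients at least $c_0w^{b-1}$.

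Start each cube on slice 0 in the state $(|0\rangle+|1\rangle)/\sqrt2$. Take the raising operator of the cube on slice $n$ which contains $\x$. It has charge one and norm one. Pulling it back $n$ times gives the stated bound on its expectation value.

The last assertion follows from (a), (b) and (\ref{sumint}).
\end{proof}

Part (b) shows that the condition $\sum\sigma_n^{-2}=\infty$ in Theorem \ref{main} is optimal for every non-decreasing sequence $\sigma_n$. It also shows that the exponent in Theorem \ref{main}(a) is optimal up to a constant factor.

In de Sitter space every such lattice model loses its order exponentially in $N$, at a rate of at least $c(\ell H)^{2d}/q_*^2$. In power-law inflation every one obeys
\[
\langle\A_\infty^2\rangle\le C\exp\big[-c(\ell H_0)^{2d}/(q_*^2\zeta)\big],
\]
and (b) attains this form. The essential singularity at $\zeta=0$ is therefore not special to free fields.

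Unbounded site charges can also be treated. Suppose the state is normal on finite sets of sites, and only the means are bounded, $\omega(|q_s|)\le q_*$ on all slices. Markov's inequality makes $Q_n(\x)/K_n$ tight, and Theorem \ref{main}(c) still gives restoration when $\sum K_n^{-2}=\infty$. For a complex scalar, $|q_s|\le\frac12(|\phi_s|^2+|\pi_s|^2)$ in lattice units. So this covers $\lambda|\phi|^4$ theory with a causal discrete-time evolution at any coupling, provided the mean energy per site stays uniformly bounded.

\section{Summary}

The results can be arranged as follows.

\begin{center}
\begin{tabular}{lcc}
& \emph{Symmetry restored} & \emph{Order can survive}\\[4pt]
Charge spread $\sigma_n$ & $\sum\sigma_n^{-2}=\infty$ & $\sum\sigma_n^{-2}<\infty$\\[3pt]
Area law & $\int H^ddt=\infty$ & $\int H^ddt<\infty$\\[3pt]
Growing lattice & $\int H^{2d+1}dt=\infty$ & $\int H^{2d+1}dt<\infty$\\[6pt]
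Example ($d\ge2$) & $a=e^{Ht}$ & $a=t^\gamma$
\end{tabular}
\end{center}

For continuous symmetries, the dynamical finite size effect follows from causality and charge conservation once the horizon charge is controlled. It survives slow roll exactly as long as the inverse squared spread of that charge fails to be summable. Power-law inflation lies beyond this boundary for every $\zeta>0$, in the lattice class and, for $d\ge2$, in the area-law class.

The background has been held fixed, and the symmetry is an exact global one. For an interacting continuum theory in a state which is not scale invariant, the bound on the charges is a hypothesis. I have not derived it from the equations of motion. Corollary \ref{fixed} and Theorem \ref{lat} need no such hypothesis. The optimal lattice model uses gates as large as a cube, and I have not shown that nearest-neighbor gates attain the same rate. Discrete symmetries are not covered, and they can behave differently \cite{Discrete}.

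\end{document}
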